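\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diam}{diam}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\oR}{\mathring{\mathcal R}}
\newcommand{\oT}{\mathring T}
\newcommand{\ol}{\mathring\lambda}
\newcommand{\oh}{\mathring h}
\newcommand{\bR}{\bar R}

\title{Polynomial escape rates at all times, and a single crossing of first hitting probabilities, in non-uniformly expanding systems}
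\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For slowly mixing non-uniformly expanding systems, Bunimovich and Su found two terms of the survival probability for a fixed small ball as time tends to infinity. Under their hypotheses we expand both the survival and the first hitting probabilities, with constants independent of the time and of the hole. We also find the exact second term for holes of any size and shape that contain a small ball. For intermittent maps in dimensions one and two, we deduce that the first hitting curves of two small holes with equal measures and different extremal indices cross exactly once after an explicit bounded time. The survival probabilities are ordered from an explicit, optimal time which does not depend on the size of the holes. For Liverani--Saussol--Vaienti maps we also compare two holes placed at random, which the extremal index cannot distinguish. With probability tending to one their first hitting curves cross once, and their survival probabilities are ordered at every time by the finite time Lyapunov exponents of the centers.
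\end{abstract}

\tableofcontents

\section{Introduction}

Two subsets of equal measure are visited equally often by a typical orbit of an ergodic system. One of them may nevertheless tend to be reached earlier. Bunimovich and Yurchenko \cite{BY} studied this effect through the \emph{survival probability} $\mu(\tau_H>n)$, where $\tau_H$ is the first hitting time of a set $H$, called a hole. For fair dice-like systems and Markov holes, Bolding and Bunimovich \cite{BB} proved that two distinct curves of \emph{first hitting probabilities} $n\mapsto\mu(\tau_H=n)$ intersect only once; see also \cite{BK}. This tells which hole is preferred at each finite time. Their argument is combinatorial.

In slowly mixing systems the survival probability decays polynomially \cite{DF,Su}, and the passage from hitting time statistics to escape rates degenerates \cite{BDT}. Bunimovich and Su \cite{BS} considered possibly non-Markovian towers with base $X$ and return time tails of order $n^{-p}$, $p>1$. For a small ball $H$ they proved
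\begin{equation}\label{old}
\frac{\mu(\tau_H>n)}{\mu(X)}=\sum_{i\ge n}\mu_X(R>i)+\frac{\ol+e_n(H)}{1-\ol}\,b_n+O_H(n^{-p-1}).
\end{equation}
Here $\ol$ is the leading eigenvalue of the induced open system, $b_n\approx n^{-p}$ is independent of $H$, and $e_n(H)\to0$ as $H$ shrinks. In their examples $1-\ol\sim c\,\mu_X(H)$, where $c$ is the extremal index of the center. Thus \eqref{old} orders two holes with different indices after some time $n_0(H_1,H_2)$, for which it gives no bound. It cannot compare first hitting probabilities, because their difference has the order of the remainder. Nor can it compare two typical holes, because $c=1$ at every nonperiodic center.

We obtain the following improvements.
\begin{enumerate}
\item Theorem \ref{thm1} expands the survival and the first hitting probabilities with constants independent of $n$ and $H$. It contains \eqref{old}.
\item Theorem \ref{thm2} gives the second term exactly, with no error $e_n(H)$, for every measurable subset of the base that contains a small ball.
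\item Theorem \ref{thm4} proves single crossing for the one- and two-dimensional intermittent maps of \cite{BS} when the indices differ. It locates the crossing and replaces $n_0(H_1,H_2)$ by an explicit optimal constant. An initial bounded time interval must be excluded: the statement of \cite{BB}, taken literally, is false for these maps (Remark \ref{twice}).
\item For Liverani--Saussol--Vaienti (LSV) maps and typical intervals, Theorem \ref{thm3} shows that the coefficient of $\mu_X(R>n)$ is $2/\mu(H)-N+O(1)$, where $N$ is the time in which $H$ grows to unit size. Theorem \ref{thm5} and Corollary \ref{cor} give single crossing, and ordering at all times, for typical pairs of intervals. We do not treat typical pairs in dimension two.
\end{enumerate}

We use the operator renewal theory of Sarig \cite{Sa} and Gou\"ezel \cite{G1}, which was adapted to this problem in \cite{BS}. Our generating functions play the role of those of Guibas and Odlyzko \cite{GO} for words. Uniform approximations by an exponential plus a power are known for heavy-tailed queues \cite{OBG}. Corrections of order $\mu(H)^2\log\mu(H)$ to exponential escape rates, which are related to the term $N$ above, appear in \cite{De,CKD}. For fixed holes in intermittent maps, Duvall \cite{Du} finds the leading survival asymptotics for initial densities on the base, and Wang and Su \cite{WS} prove conditional limit theorems. The comparison of a large hole with a small one inside it, which we use for Theorem \ref{thm2}, occurs in \cite{Su,WS}.

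\medskip
\noindent\textbf{Structure of the paper.} Section \ref{model} describes the towers and Section \ref{main} states the abstract theorems. Section \ref{prelim} prepares the proofs, which are given in Section \ref{proofs}. Section \ref{apps} treats intermittent maps, and Section \ref{where} compares two holes. The Appendix proves a coefficient estimate for scalar power series.

\medskip
\noindent\textbf{Notation.}
\begin{enumerate}
\item $a\precsim b$ and $a=O(b)$ mean $|a|\le Cb$. We write $a\approx b$ if $a\precsim b\precsim a$, and $a\sim b$ if $a/b\to1$. Constants depend neither on the time nor on the hole, except in $O_H(\cdot)$.
\item $A_n$ is the $n$th coefficient of a power series $A=A(z)$. We put $\nabla A=(1-z)A$, so that $\nabla A_n=A_n-A_{n-1}$, and $\partial A=(1-z)\,dA/dz$.
\item For a function $\psi$ and a functional $\nu$, $\psi\otimes\nu$ is the operator $\phi\mapsto(\nu\phi)\psi$.
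\end{enumerate}

\section{An abstract model}\label{model}

We work with the towers of \cite[Definition 1]{BS} and list only the properties that we use.

\begin{definition}[Polynomial towers]\label{tower}
Let $X$ be a finite union of bounded Riemannian manifolds with normalized volume $\Leb$. Let $\{X_i\}$ be a countable partition of $X$ mod $0$, and let $R:X\to\mathbb N$ be constant on each $X_i$. On $\Delta=\{(x,j):0\le j<R(x)\}$ the map $F$ raises $j$ by one, except that $F(x,R(x)-1)=(Gx,0)$ for a map $G:X\to X$. We identify $X$ with level $0$. Let $T$ be the transfer operator of $G$ with respect to $\Leb$, and put
\[
\cR_n=T(\1_{\{R=n\}}\,\cdot),\qquad \cR(z)=\sum_{n\ge1}z^n\cR_n,\qquad \ell\phi=\int\phi\,d\Leb .
\]
There are constants $p>1$, $\theta,\bar\theta\in(0,1)$, $\eta_s\in(0,1]$ and $C$ with the following properties.
\begin{enumerate}
\item \textbf{Tails:} $\Leb(R>n)\approx n^{-p}$ and $\Leb(R=n)\precsim n^{-p-1}$.
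\item \textbf{Expansion:} $G|_{X_i}$ is a diffeomorphism onto its image and $|DG\,v|\ge\theta^{-1}|v|$.
\item \textbf{Spectrum:} a Banach space $(B,\|\cdot\|)$ is compactly embedded in $L^1$, and $|\1_E\phi|_1\le C\Leb(E)^{\eta_s}\|\phi\|$ for measurable $E$. For $|z|\le1$ and $n\ge1$,
\begin{equation}\label{LY}
\|\cR_n\|\le Cn^{-p-1},\qquad \|\cR(z)^n\phi\|\le C|z|^n(\bar\theta^n\|\phi\|+|\phi|_1).
\end{equation}
The operator $I-\cR(z)$ is invertible on $B$ when $|z|=1$, $z\ne1$.
\item \textbf{Invariant measure:} $1$ is a simple isolated eigenvalue of $T$ on $B$, with eigenfunction $h\approx1$, $\ell h=1$. The measure $d\mu_X=h\,d\Leb$ is ergodic (this is implicit in \cite{BS}).
\end{enumerate}
\end{definition}

Let $\mu$ be the $F$-invariant probability obtained from $\mu_X$. Put
\[
r_n=\mu_X(R>n),\qquad r(z)=\sum_{n\ge0}r_nz^n,\qquad \bR=r(1)=\frac1{\mu(X)},\qquad b_n=\sum_{a=0}^{n-1}r_ar_{n-1-a}.
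\]

\begin{definition}[Holes]
A \emph{hole} is a measurable set $H\subset X$ of positive measure, and $\tau_H=\inf\{n\ge1:F^n\in H\}$. Put $\oT=\1_{H^c}T$ and $\oR=\1_{H^c}\cR$. The hole is \emph{admissible} if $\oR$ also satisfies \eqref{LY}. It has \emph{depth} $m$ if it lies in an $m$-cylinder $\bigcap_{j<m}G^{-j}X_{i_j}$.
\end{definition}

The holes of \cite{BS} are small balls containing a fixed nonsingular point. They are admissible by hypothesis, and depth $m$ means $\diam_\theta H\le\theta^m$ in the notation used there. By expansion, an $m$-cylinder has Lebesgue measure at most $\theta^m$.

We use one consequence of the Keller--Liverani theorem \cite{KL}; see \cite[Section 4.3]{BS}. For admissible holes of small measure, $\oT$ has a simple leading eigenvalue $\ol\in(0,1)$, with an eigenfunction $\oh$ such that $\ell\oh=1$ and $\|\oh\|\precsim1$.

\section{Main theorems}\label{main}

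\begin{theorem}[Expansions uniform in the time and in the hole]\label{thm1}
There are $m_0\in\mathbb N$ and $\vartheta\in(0,1)$ with the following property. Let $H$ be an admissible hole of depth $m\ge m_0$, and let $\delta=\vartheta^m$. Then there is $\gamma=(1+O(\delta))\mu(X)(1-\ol)$ such that, for all $n\ge1$,
\begin{equation}\label{surv}
\frac{\mu(\tau_H>n)}{\mu(X)}=\sum_{i\ge n}r_i+\frac{1+O(\delta)}{1-\ol}\,b_n+\frac{1+O(\delta)}{\mu(X)}\,e^{-\gamma n}+O\Big(\frac{n^{-p-1}}{(1-\ol)^2}\Big),
\end{equation}
and, for all $n\ge1/\gamma$,
\begin{equation}\label{hit}
\begin{split}
\frac{\mu(\tau_H=n+1)}{\mu(X)}=r_n&+\sum_{0\le i<n-1/\gamma}(1+\gamma i)e^{-\gamma i}\mu_X(R=n-i)\\
&+\frac{1+O(\delta)}{\mu(X)}\,\gamma e^{-\gamma n}+O\Big(\frac{\delta\,n^{-p-1}}{1-\ol}\Big).
\end{split}
\end{equation}
All constants are independent of $n$ and $H$.
\end{theorem}

\begin{remark}
Since $\delta$ is a power of $\diam_\theta H$ and $e^{-\gamma n}=O_H(n^{-p-1})$, \eqref{surv} implies \eqref{old}. It also shows when \eqref{old} becomes accurate: the exponential term dominates the term with $b_n$ from time $1/\gamma$ until time $(p-1+o(1))\gamma^{-1}\log(1/\gamma)$.
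\end{remark}

\begin{theorem}[The exact second term for general holes]\label{thm2}
Let $H\subset X$ be any measurable set that contains an admissible hole. Then
\[
\frac{\mu(\tau_H>n)}{\mu(X)}=\sum_{i\ge n}r_i+b_n(H)+O_H(n^{-p-1}),
\]
where
\[
b_n(H)=\sum_{j\ge1}\sum_{a=0}^{n-1}\mu_X\big(R\ge n-a,\ R\circ G^j>a,\ G^i\notin H\text{ for }1\le i\le j\big)=O_H(n^{-p}).
\]
\end{theorem}

\begin{remark}
For small balls this formula is an intermediate step in \cite[Section 5.2]{BS}. Here $H$ may be large, and $\oT$ need not act on $B$. Some hypothesis on $H$ is necessary. Given $\varepsilon_n\to0$, remove from $X$ Rokhlin towers of height $2n_k$ and measure $2\varepsilon_{n_k}$, for a sparse sequence $n_k$. What remains is a hole with $\mu(\tau_H>n_k)\ge\varepsilon_{n_k}$ for all $k$.
\end{remark}

\section{Preliminary results}\label{prelim}

\subsection{Algebras of power series}

For a series with coefficients in a Banach space, and $u>1$, put
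\[
\|A\|_{(u)}=\sup_n(1+n)^u\|A_n\|,\qquad \|A\|_*=\|A\|_{(p)}+\|\nabla A\|_{(p+1)}.
\]
Let $\cA_u$ and $\cA_*$ be the corresponding spaces. The symbol $O_*(\delta)$ denotes a series with $\|\cdot\|_*\precsim\delta$. Note that $r\in\cA_*$.

\begin{lemma}\label{alg}
\begin{enumerate}
\item These norms are submultiplicative up to a constant. If $A\in\cA_u$ or $A\in\cA_*$ has coefficients in a unital Banach algebra, and $A(z)$ is invertible for all $|z|\le1$, then $A^{-1}$ lies in the same space.
\item If $A\in\cA_{p+1}$, then $A$ and $\tilde A:=(A(1)-A)/(1-z)$ are $O_*(\|A\|_{(p+1)})$.
\item If $A\in\cA_*$, then $\|\partial A\|_{(p)}\precsim\|A\|_*$ and $(\partial A)(1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\cA_u$, item 1 is the Wiener lemma in \cite[Proposition A.1 and Theorem A.4]{G2}. The identity
\begin{equation}\label{der}
n\nabla A_n=(\partial A-A)_{n-1}
\end{equation}
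shows that $\|A\|_*\approx\|A\|_{(p)}+\|\partial A\|_{(p)}$. Since $\partial$ obeys the Leibniz rule and $\partial(A^{-1})=-A^{-1}(\partial A)A^{-1}$, item 1 follows for $\cA_*$. Item 2 holds because $\tilde A_n=\sum_{k>n}A_k$. Finally, if $(\partial A)(1)\ne0$, then $A(x)$ would grow like $|\log(1-x)|$ as $x\uparrow1$, whereas $A$ is bounded.
\end{proof}

\subsection{The closed system}

Let $P=h\otimes\ell$, $\cT=(I-\cR)^{-1}$ and $W=(I-\cR+P)^{-1}$. Put $\psi=Wh$ and $\nu=\ell W$.

\begin{lemma}\label{closed}
We have $W\in\cA_{p+1}$, $\psi(1)=h$, $\nu(1)=\ell$ and $1-\nu h=(1-z)q$ with $q\in\cA_*$. The series $q$ and $r$ are invertible in $\cA_*$, and $q-r\in(1-z)\cA_*$. Moreover, for some $Y\in\cA_*$,
\begin{equation}\label{Tdec}
\cT=W+\frac{\psi\otimes\nu}{(1-z)q}=Y+\frac{P}{(1-z)r}.
\end{equation}
\end{lemma}

\begin{proof}
By Definition \ref{tower}, $\cT(z)$ exists for $|z|\le1$, $z\ne1$. The coefficients of $u=\ell\cT h$ are $\mu(X\cap F^{-n}X)/\mu(X)$. They form a positive definite sequence, so $\operatorname{Re}u\ge1/2$. Hence $W=\cT-\cT P\cT/(1+u)$ exists at these points, and $1-\nu h=1/(1+u)\ne0$. The operator $I-T+P$ is also invertible, and it fixes $h$ and $\ell$. Lemma \ref{alg} gives $W\in\cA_{p+1}$ and $q\in\cA_*$.

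Apply the identity $\nu(I-\cR)=(1-\nu h)\ell$ to $h$. This gives $q=\nu\tilde\cR h$. Since $\ell\tilde\cR h=r$, we get $q-r=-(1-z)\tilde\nu\tilde\cR h$. In particular $q(1)=\bR$, so $q$ has no zeros in the closed disc. Next, $(1-z)r=1-\int z^R\,d\mu_X$. At a zero $z\neq1$ of $r$ we would have $z^R=1$ almost everywhere, so $\cR(z)=T$, which is excluded. Thus $q$ and $r$ are invertible in $\cA_*$.

The first equality in \eqref{Tdec} is the formula for the inverse of a rank one perturbation. The second follows by inserting $\psi=h-(1-z)\tilde\psi$, $\nu=\ell-(1-z)\tilde\nu$ and $1/q-1/r\in(1-z)\cA_*$.
\end{proof}

\subsection{Functions supported in a small hole}

Let $B_H$ be the closed subspace of functions in $B$ that vanish outside $H$. Suppose that the operators $\1_H\cR_n$ are bounded on $B$, as they are for admissible holes. On $B_H$ define
\[
\Lambda^{(j)}=\1_H\cR^j\quad(j\ge0),\qquad \Gamma^{(j)}=\1_H\cR\oR^{j-1}\quad(j\ge1).
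\]
Decomposing at the first, or at the last, intermediate visit to $H$ gives
\begin{equation}\label{ren}
\Lambda^{(j)}=\sum_{i=1}^j\Lambda^{(j-i)}\Gamma^{(i)}=\sum_{i=1}^j\Gamma^{(i)}\Lambda^{(j-i)},\qquad j\ge1.
\end{equation}

In the rest of this subsection $H$ is admissible of depth $m$. For $j\le m$ let $N_j$ be the constant value of $\sum_{i<j}R\circ G^i$ on $H$. On $B_H$ we then have $\cR^j=z^{N_j}T^j$ and $\Gamma^{(j)}=z^{N_j}\1_HT\oT^{j-1}$. The next lemma compensates for the norm $\|z^{N_j}\|_{(p+1)}\approx N_j^{p+1}$.

\begin{lemma}\label{cyl}
There is $\vartheta_0<1$ such that, for $1\le j\le m$, the operators $T^j$, $\1_HT^j$ and $\1_HT\oT^{j-1}$ from $B_H$ to $B$ have norm $O(\vartheta_0^jN_j^{-p-1})$.
\end{lemma}

\begin{proof}
Put $\theta_1=\max\{\bar\theta,\theta^{\eta_s}\}$. If $\phi$ vanishes outside a $k$-cylinder, then $|\phi|_1\precsim\theta^{k\eta_s}\|\phi\|$. By \eqref{LY},
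\begin{equation}\label{block}
\|T^k\phi\|+\|\oT^k\phi\|\precsim\theta_1^k\|\phi\|.
\end{equation}
Each operator in the lemma is a product of $j$ factors $T$, $\oT$ or $\1_HT=T-\oT$. After $i$ factors the function vanishes outside $G^iH$, which lies in an $(m-i)$-cylinder. For some $i<j$, the value $n$ of $R$ on $G^iH$ is at least $N_j/j$. The next factor therefore acts as $\cR_n$, $\oR_n$ or $\cR_n-\oR_n$, and has norm $O((j/N_j)^{p+1})$. Apply \eqref{block} to the blocks before and after it, bounding a final factor $\1_HT$ by a constant. The product has norm $O(j^{p+1}\theta_1^jN_j^{-p-1})$.
\end{proof}

Fix $\vartheta_1\in(\vartheta_0,1)$ and put $\delta_1=\vartheta_1^m$.

\begin{lemma}\label{local}
Let $m$ be large and $\cM=\1_HW|_{B_H}$. Then $\cM^{-1}$, $\1_H(W-I)$ and $\1_H\psi$ have $\cA_{p+1}$-norm $O(1)$. The restrictions of $\ell$ and $\nu$ to $B_H$ have $\cA_{p+1}$-norm $O(\delta_1)$.
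\end{lemma}

\begin{proof}
We have $W-I=(\cR-TP)W$ and $h=Th$. Since $\1_H\cR=\cR-\oR$ is bounded in $\cA_{p+1}$, so are $\1_H(W-I)$ and $\1_H\psi$. Iterating $W=I-WP+W\cR$ gives, for $\phi\in B_H$,
\[
W\phi=\sum_{j<m}z^{N_j}\big(T^j\phi-\psi\,\ell\phi\big)+z^{N_m}WT^m\phi .
\]
By Lemma \ref{cyl}, $|\ell\phi|=|\ell T^m\phi|\precsim\vartheta_0^mN_m^{-p-1}\|\phi\|$. Applying $\ell$ to the identity gives the bound for $\nu$. Multiplying the identity by $\1_H$ gives $\|\cM-\Lambda\|_{(p+1)}\precsim\delta_1$, where $\Lambda=\sum_{j<m}\Lambda^{(j)}$.

Let $\Gamma=\sum_{1\le j<m}\Gamma^{(j)}$. For $j<m$, Lemma \ref{cyl} bounds the $\cA_{p+1}$-norms of $\Lambda^{(j)}$ and $\Gamma^{(j)}$ by $O(\vartheta_0^j)$. By \eqref{ren},
\[
I-\Lambda(I-\Gamma)=\sum_{i,j<m,\ i+j\ge m}\Lambda^{(j)}\Gamma^{(i)},
\]
which has norm $O(\delta_1)$. The same holds for $I-(I-\Gamma)\Lambda$. So $\cM$ has a bounded approximate inverse on both sides, and a Neumann series finishes the proof.
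\end{proof}

\subsection{Scheme of the proof}
\begin{enumerate}
\item We express the survival probabilities through the inverse of $\1_H\cT$ on $B_H$.
\item By \eqref{Tdec}, this operator is a rank one perturbation of $\cM$. Inverting it gives an exact scalar formula in which the only large factor is explicit.
\item Proposition \ref{scalar} in the Appendix gives the coefficients of such a formula, together with their first and second differences.
\end{enumerate}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{proofs}

\subsection{A scalar formula for the survival probabilities}

Define series $g$ and $D$ by
\[
g_n=\mu_X(H\cap\{\tau_H>n\}),\qquad D_n=\frac{\mu(\tau_H>n)}{\mu(X)}-\sum_{i\ge n}r_i .
\]
Invariance of $\mu$ gives
\begin{equation}\label{kac}
\mu(\tau_H=n+1)=\mu(H\cap\{\tau_H>n\})=\mu(X)g_n .
\end{equation}
In particular, first hitting probabilities do not increase with time. Also $D_n=\sum_{i<n}(r_i-g_i)$. By \eqref{ren}, the inverse of the formal power series $\1_H\cT|_{B_H}=\sum_j\Lambda^{(j)}$ is $I-\sum_j\Gamma^{(j)}$. Therefore
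\begin{equation}\label{gD}
D=\frac{z(r-g)}{1-z},\qquad (1-z)g=\int_H(1-z^{\tau_H})\,d\mu_X=\ell\,(\1_H\cT|_{B_H})^{-1}\1_Hh .
\end{equation}

\begin{proposition}\label{normal}
For an admissible hole of large depth $m$,
\[
D=\frac{zA}{1-z+\gamma a},\qquad A=r+O_*(\delta_1),\qquad a=\bR/r+O_*(\delta_1),\qquad a(1)=1,
\]
where $0<\gamma=(1+O(\delta_1))\mu(X)(1-\ol)\precsim\delta_1$.
\end{proposition}

\begin{proof}
Write $y=1-z$ and
\[
\kappa=\ell\cM^{-1}\1_Hh,\quad \kappa^{10}=\tilde\nu\cM^{-1}\1_Hh,\quad \kappa^{01}=\ell\cM^{-1}\1_H\tilde\psi,\quad \kappa^{11}=\tilde\nu\cM^{-1}\1_H\tilde\psi .
\]
These series have real coefficients. By Lemmas \ref{alg} and \ref{local} they are $O_*(\delta_1)$. Moreover $\|\kappa\|_{(p+1)}\precsim\delta_1$, so $\kappa=\kappa(1)+yO_*(\delta_1)$.

Let $\phi=(\1_H\cT|_{B_H})^{-1}\1_Hh$ and $x=\nu\phi/(yq)$. By \eqref{Tdec}, $\phi=\cM^{-1}\1_H(h-x\psi)$. Apply $\nu=\ell-y\tilde\nu$ and $\ell$, and use $\psi=h-y\tilde\psi$. We obtain
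\[
Qx=\kappa-y\kappa^{10},\qquad yg=\kappa-x(\kappa-y\kappa^{01}),\qquad\text{where } Q=\kappa+y(q-\kappa^{10}-\kappa^{01}+y\kappa^{11}).
\]
Eliminating $x$ gives $Qg=q\kappa+y(\kappa\kappa^{11}-\kappa^{10}\kappa^{01})$. Since $r-q\in y\cA_*$, it follows that $Q(r-g)=y(qr+O_*(\delta_1))$. Divide by $q$ and use $\kappa(1)/q=\kappa(1)/r+yO_*(\delta_1)$. By \eqref{gD},
\[
D=z\,\frac{r+O_*(\delta_1)}{\kappa(1)/r+yu},\qquad u=1+O_*(\delta_1).
\]
This is the required formula, with $\gamma=\kappa(1)/(\bR u(1))$ and $a=\bR u(1)/(ru)$.

It remains to compare $\kappa(1)$ with $1-\ol$. Let $\phi_0=\1_HT\oh$. Then $\ell\phi_0=1-\ol$ and $(I-T+P)\oh=(1-\ol)\oh-\phi_0+h$. Apply $\1_HW(1)$. Since $\oh$ vanishes on $H$,
\[
\cM(1)\phi_0=\1_Hh+(1-\ol)\1_H(W(1)-I)\oh .
\]
Applying $\ell\cM(1)^{-1}$ and Lemma \ref{local} yields $1-\ol=\kappa(1)+(1-\ol)O(\delta_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

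We apply Proposition \ref{scalar} with one factor, with $V=A/A(1)=r/\bR+O_*(\delta_1)$ and $J=\gamma V/(1-z+\gamma a)$. By \eqref{gD},
\begin{equation}\label{DJ}
D_{n+1}=A(1)\gamma^{-1}J_n,\qquad g_n=r_n-A(1)\gamma^{-1}\nabla J_n,\qquad A(1)=\bR+O(\delta_1).
\end{equation}
Let $s=\frac12\min\{1,p-1\}$ and $\delta=\delta_1^{s/(2p+2)}$. For $\omega=\gamma/(1-z+\gamma)$ we have $\omega_n=\gamma(1+\gamma)^{-n-1}$, $\nabla\omega_n=-\gamma\omega_n$ for $n\ge1$, and
\[
(\omega+\omega^2)_i=\gamma(1+\gamma i)e^{-\gamma i}+O(\gamma^2e^{-\gamma i/3}).
\]
So Proposition \ref{scalar}(1), with \eqref{avg} and \eqref{exp}, gives for $j\in\{0,1\}$ and $n\ge1/\gamma$
\[
\nabla^jJ_n=(1+O(\delta))(-\gamma)^j\gamma e^{-\gamma n}+\frac\gamma\bR\sum_{0\le i<n-1/\gamma}(1+\gamma i)e^{-\gamma i}\,\nabla^jr_{n-i}+O(\delta n^{-p-j}).
\]
Since $\nabla r_k=-\mu_X(R=k)$ for $k\ge1$, the case $j=1$ is \eqref{hit}.

Let $j=0$. In the sum, $|r_{n-i}-r_n|\precsim i(n-i)^{-p-1}\le i(1+\gamma i)^{p+1}n^{-p-1}$. The weights add up to $2/\gamma+O(1+\gamma^{-2}n^{-1})$. Hence the sum is $(2/\gamma+O(1))r_n+O(\gamma^{-2}n^{-p-1})$. Splitting the sum that defines $b_n$ in the middle shows that $b_n=2\bR r_n(1+O(n^{-s}))$. Replacing $n$ by $n+1$ only changes the error terms, so \eqref{surv} holds for $n\ge1+1/\gamma$.

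For smaller $n$, the term with $b_n$ is absorbed by the remainder in \eqref{surv}, and $e^{-\gamma n}\approx1$. Proposition \ref{scalar}(3) gives $D_n=\bR e^{-\gamma n}+O(\delta+|\log\gamma|^{O(1)}n^{-s})$. The last term is $O(\delta)$ if $n\ge\gamma^{-1/(p+1)}$, and it is $O(\gamma^{-2}n^{-p-1})$ otherwise. \qed

\subsection{Proof of Theorem \ref{thm2}}

For $x,y\ge1$ and $k\ge0$ put
\[
\Pi_H(x,k,y)=\sum_{j\ge1}\mu_X\Big(R=x,\ \sum_{0<i<j}R\circ G^i=k,\ R\circ G^j=y,\ G^i\notin H\text{ for }1\le i\le j\Big).
\]
Let $H_0\subset H$ be admissible, and let $\oR$ refer to $H_0$. For $|z|\le1$ the essential spectral radius of $\oR(z)$ is at most $\bar\theta$, by \eqref{LY} and Hennion's theorem \cite{He}. Also $|\oR(z)^j\phi|_1\to0$ by ergodicity, so $1$ is not an eigenvalue. Lemma \ref{alg} gives $U=(I-\oR)^{-1}\in\cA_{p+1}$. Thus
\begin{equation}\label{dom}
\Pi_H(x,k,y)\le\Pi_{H_0}(x,k,y)=\ell\,\cR_yU_k\oR_xh\precsim\big(x(1+k)y\big)^{-p-1}.
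\end{equation}

Points of $\Delta$ that do not visit $X$ during $[1,n]$ have measure $\mu(X)\sum_{i\ge n}r_i$. Classify the other survivors by the times $b$ and $n-a$ of their first and last visits to $X$ in $[1,n]$. Let
\[
\Theta_{x,y}(t)=\#\{(a,b):a+b=t,\ 1\le b\le x,\ 0\le a<y\}=\big(\min\{t,x,y,x+y-t\}\big)^+ .
\]
Then
\[
D_n=\sum_{x,k,y}\Pi_H(x,k,y)\,\Theta_{x,y}(n-k),\qquad b_n(H)=\sum_{x,k,y}\Pi_H(x,k,y)\,\Theta_{x,y}(n).
\]
The difference $\Theta_{x,y}(t+1)-\Theta_{x,y}(t)$ has modulus at most $1$. It vanishes unless $t<\min\{x,y\}$ or $\max\{x,y\}\le t<x+y$. Hence, for $t\ge1$,
\[
\sum_{x,y}\frac{\Theta_{x,y}(t)}{(xy)^{p+1}}\precsim t^{-p},\qquad
\sum_{x,y}\frac{|\Theta_{x,y}(t+1)-\Theta_{x,y}(t)|}{(xy)^{p+1}}\precsim t^{-2p}+t^{-p-1}\sum_yy^{-p}\precsim t^{-p-1}.
\]
By \eqref{dom}, $b_n(H)=O_H(n^{-p})$. The terms of $D_n-b_n(H)$ with $k\le n/2$ contribute $O_H(\sum_k(1+k)^{-p}n^{-p-1})$. Those with $k>n/2$ contribute $O_H(n^{-p-1}\sum_tt^{-p}+n^{-2p})$. Both are $O_H(n^{-p-1})$. \qed

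\section{Applications to explicit models}\label{apps}

\subsection{Intermittent maps in dimensions one and two}\label{examples}

Let $\alpha\in(0,1)$ and $p=1/\alpha$. The LSV map \cite{LSV} is $f(x)=x+2^\alpha x^{1+\alpha}$ on $[0,1/2]$ and $f(x)=2x-1$ on $(1/2,1]$. As a base we take $X=(x_*,1]$, where $x_*$ is $1/2$ or one of its iterated preimages under the left branch. The space $B$ consists of the functions of bounded variation. A point of $X$ is \emph{regular} if its orbit avoids $0$ and $1$.

The second model is the non-Markovian skew product with a neutral circle introduced by Eslami, Melbourne and Vaienti \cite{EMV}, with the assumptions and the base $X$ of \cite[Section 6.2]{BS}. A point is \emph{regular} if it is a center allowed in \cite[Theorem 3]{BS}. That is, it is an interior point of $X$ outside the singular sets, and it is a Lebesgue point of $h$ if it is periodic.

In both models $\mu$ is identified with the absolutely continuous invariant probability. For a regular point $x$ let $\pi$ be its least period, and put $c=1-|\det Df^\pi(x)|^{-1}$. If $x$ is not periodic, put $\pi=\infty$ and $c=1$. We take the following facts from \cite[Section 6]{BS}; see also \cite{KL2}.
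\begin{enumerate}
\item The first return towers satisfy Definition \ref{tower}, and $\mu_X(R=n)\approx n^{-p-1}$.
\item Small balls $H$ centered at a regular point are admissible. As they shrink, their depth tends to infinity and $1-\ol\sim c\,\mu_X(H)$.
\end{enumerate}
So Theorem \ref{thm1} applies to these balls, with $\gamma\sim c\,\mu(H)$. Theorem \ref{thm2} applies to every measurable subset of $X$ with nonempty interior. For LSV maps it thus covers every measurable hole with nonempty interior that is bounded away from $0$.

Fix $n$ and let the ball shrink. A point of $H$ can return before time $n$ only if $n>\pi$, and then it does so exactly when it lies in the image of $H$ under the local inverse of $f^\pi$ at $x$. By \eqref{kac},
\begin{equation}\label{short}
\mu(\tau_H=n)=\mu(H)\quad\text{if }n\le\pi,\qquad \mu(\tau_H=n)\sim c\,\mu(H)\quad\text{if }n>\pi .
\end{equation}

\subsection{Typical intervals for LSV maps}

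In this subsection $f$ is an LSV map, and constants may depend on $\alpha$ and $X$. We use the following standard facts \cite{LSV,Y}. We have $\mu_X(R=n)\sim c_*n^{-p-1}$ for some $c_*>0$, and the density of $\mu$ is bounded below. The map $G$ is Markov with finitely many images. On a $j$-cylinder $C$ we have $1/DG^j\approx|C|$, and $1/DG^j$ has variation $O(|C|)$.

\begin{definition}
An interval $H\subset X$ is \emph{$(M,N)$-unfolding} if it has a depth $m\ge1$ such that
\[
|G^mH|\ge1/M,\qquad G^jH\cap H=\emptyset\ \text{ for }0<j<m,\qquad N=N_m\le\log^2\mu(H).
\]
\end{definition}

Thus $f^N$ maps $H$ onto an interval of definite length, and no point of $H$ returns before time $N$. Below, $M\ge1$ is fixed and $\eta=\mu(H)$ is small in terms of $M$.

\begin{lemma}\label{Z}
For an $(M,N)$-unfolding interval, $1/g=1/r+(1-z)Z$, where
\[
Z=\frac1{\bR\eta}-\frac{1+z+\dots+z^{N-1}}{r}+z^NO_*(M)+O_*(\eta^{1/2}).
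\]
\end{lemma}

\begin{proof}
The $m$-cylinder containing $H$ has length $O(M\eta)$, so $T^m:B_H\to B$ has norm $O(M\eta)$. Multiplication by $\1_H$ is uniformly bounded on $B$, and $\ell$ has norm $O(\eta)$ on $B_H$. Since $\Lambda^{(j)}=0$ for $0<j<m$, \eqref{Tdec} gives on $B_H$
\[
\1_H\cT=I+z^N\1_H\cT T^m=I+z^N\1_HYT^m+\frac{z^N}{(1-z)r}\,\1_Hh\otimes\ell .
\]
Here $z^N\1_HYT^m=O_*(N^{p+1}M\eta)$ is small. Hence
\[
\kappa:=\ell(I+z^N\1_HYT^m)^{-1}\1_Hh=\bR\eta+z^NO_*(M\eta^2)+O_*(N^{2p+2}M^2\eta^3),
\]
and $1/\kappa=1/(\bR\eta)+z^NO_*(M)+O_*(\eta^{1/2})$. By \eqref{gD}, $(1-z)g=\kappa(1-z^Ng/r)$. Equivalently, $1/g=(1-z)/\kappa+z^N/r$, which is the claim.
\end{proof}

\begin{lemma}\label{inv}
$\nabla(1/r)_n\sim c_*\bR^{-2}n^{-p-1}$ and $(1/r)_n\sim-\bR^{-2}r_n$.
\end{lemma}

\begin{proof}
Let $v=1/r\in\cA_*$ and $n'=\lfloor n/2\rfloor$. For $n\ge2$,
\[
0=\nabla(rv)_n=\sum_{k<n'}r_k\nabla v_{n-k}+\sum_{k<n-n'}v_k\nabla r_{n-k}+r_{n'}v_{n-n'} .
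\]
The last term is $O(n^{-2p})$, and the sequence $x_n=n^{p+1}\nabla v_n$ is bounded. Dominated convergence gives $\sum_{k\le n}r_kx_{n-k}\to c_*/\bR$. Convolving with $v$ yields $x_n\to c_*/\bR^2$. The second claim follows by summation.
\end{proof}

\begin{theorem}[The coefficient up to a bounded error]\label{thm3}
If $H$ is a sufficiently small $(M,N)$-unfolding interval, then for all large $n$
\[
\frac{\mu(\tau_H>n)}{\mu(X)}=\sum_{i\ge n}r_i+\Big(\frac2{\mu(H)}-N+O(M)\Big)r_n .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{Z}, $1/g\in\cA_*$. It has no zero in the closed disc because $g$ is bounded, so $g\in\cA_*$. Since $r-g=(1-z)rgZ$, we have $g(1)=\bR$, $g_n\sim r_n$ and $D=zrgZ$. For $u,v\in\cA_*$, splitting the convolution in the middle gives $(uv)_n=u(1)v_n+v(1)u_n+o(n^{-p})$. Therefore
\[
D_n=2\bR Z(1)r_n+\bR^2Z_n+o(n^{-p})\qquad(n\to\infty).
\]
Lemmas \ref{Z} and \ref{inv} give $\bR Z(1)=1/\eta-N+O(M)$, and $\bR^2Z_n=(N+O(M))r_n$ for large $n$.
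\end{proof}

Let $H_\eta(x)$ be the interval centered at $x$ with $\mu$-measure $\eta$, and let
\[
N_\eta(x)=\min\{n:Df^n(x)\ge1/\eta\}.
\]
We regard $\log(1/\eta)/N_\eta(x)$ as the finite time Lyapunov exponent of $x$ at scale $\eta$.

\begin{lemma}[Typical intervals unfold]\label{typ}
Given $\varepsilon>0$, there are a base $X$ and a number $M$ such that the following holds for all small $\eta$. For $x\in(0,1)$ outside a set of Lebesgue measure at most $\varepsilon$, the interval $H_\eta(x)$ is $(M,N)$-unfolding with $|N-N_\eta(x)|\le M$. Moreover, $\max_n|\{x:N_\eta(x)=n\}|\to0$ as $\eta\to0$.
\end{lemma}

\begin{proof}
Take $x_*<\varepsilon/2$, and let $x$ be uniformly distributed in $X$. Let $C_j$ be the $j$-cylinder of $x$, with $C_0=X$. Put $s_j=\eta/|C_j|$, and define the stopping time $m=\min\{j:s_j\ge1/M\}$. By expansion, $m\precsim\log(1/\eta)$ and $s_j\precsim\theta^{m-j}/M$ for $j<m$. Given $C_j$, the point $G^jx$ has a bounded density. Let $\hat H=[x-K_1\eta,x+K_1\eta]$. The constant $K_1$ is chosen so large that $H=H_\eta(x)\subset\hat H$, and that $\hat H\subset C_j$ implies $DG^j(x)<1/\eta$.

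Let $j<m$ and suppose that $\hat H\subset C_j$. There are two ways to fail at step $j$.
\begin{enumerate}
\item If $\hat H\not\subset C_{j+1}$, then $G^jx$ is within $O(s_j)$ of an endpoint of some $X_i$. These endpoints accumulate only at $1/2$, at the rate $n^{-p}$. Given $C_j$, this event has probability $O(s_j^{1/2})$.
\item If $j\ge1$ and $G^jH\cap H\ne\emptyset$, then $|G^jx-x|\precsim s_j$. Since $DG^j-1\approx1/|C_j|$, this event has conditional probability $O(s_j)$.
\end{enumerate}
Summing over $j<m$, the probability of any failure is $O(M^{-1/2})$, and $\hat H\not\subset X$ has probability $O(\eta)$. Otherwise $\hat H\subset C_m$ and $|G^mH|\approx s_m\ge1/M$. The mean of $N=N_m$ is $O(\log(1/\eta))$, so $N\le\log^2\eta$ with probability tending to one.

If $\hat H\subset C_m$, then $DG^m(x)<1/\eta\le DG^{m+i}(x)$ for a fixed $i=O(\log M)$. As $Df\ge1$, the difference $N_\eta(x)-N$ is positive and at most the duration of these $i$ further returns. That duration has mean $O(\log M)$. Markov's inequality proves the first claim, once $M$ is taken large and then multiplied by a constant.

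For the second claim let $v(x)=\log Df(x)+(f(x)-x)\log\frac2{2+\alpha}$. The jumps at $1/2$ cancel, so $v$ is $\alpha$-H\"older on $[0,1]$. Its Birkhoff sums are $\log Df^n+O(1)$, and $v(0)=0<\int v\,d\mu$. By Gou\"ezel \cite[Section 1]{G3}, the centered Birkhoff sums of such a function converge in law under $\mu$, after division by $\sqrt n$, $\sqrt{n\log n}$ or $n^\alpha$ for $\alpha<1/2$, $\alpha=1/2$ or $\alpha>1/2$ respectively. The limit is normal or stable. It can be degenerate only if $\alpha<1/2$ and $v-\int v\,d\mu$ is a measurable coboundary. By \cite{G4} the transfer function would then be H\"older, forcing $v(0)=\int v\,d\mu$. So the limit has no atoms, and
\[
\sup_t\mu\big(t\le\log Df^n\le t+\log3\big)\to0\qquad(n\to\infty).
\]
Since $Df<3$, the equality $N_\eta(x)=n$ implies this event with $t=\log(1/\eta)$, and also $n\ge t/\log3$.
\end{proof}

\section{Where and when orbits prefer to visit}\label{where}

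Let $H_1,H_2$ be holes with $\mu(H_1)=\mu(H_2)=\eta$. Put
\begin{gather*}
d_n=\mu(\tau_{H_2}=n)-\mu(\tau_{H_1}=n),\\
S_n=\mu(\tau_{H_1}>n)-\mu(\tau_{H_2}>n)=\sum_{k\le n}d_k=-\sum_{k>n}d_k .
\end{gather*}
Thus $S_n>0$ means that $H_2$ is more likely than $H_1$ to have been visited by time $n$. We say that the first hitting curves \emph{cross once after $n_1$, at $n_*$}, if
\[
d_n>0\ \text{ for }n_1<n<n_*,\qquad d_n<0\ \text{ for all }n>n_* .
\]
In that case $S_n$ increases on $[n_1,n_*)$ and is positive for all $n\ge n_*$. A subscript $i$ refers to the hole $H_i$.

\subsection{Centers with different extremal indices}

\begin{theorem}\label{thm4}
In either model of Section \ref{examples}, let $x_1,x_2$ be regular points with periods $\pi_1,\pi_2$ and indices $c_1<c_2$. Let $H_i$ be the ball centered at $x_i$ with measure $\eta$. For all small $\eta$ the following hold.
\begin{enumerate}
\item The first hitting curves cross once after $\pi_1$, at a time $n_*\sim\dfrac{\log(c_2/c_1)}{(c_2-c_1)\eta}$.
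\item The inequality $\mu(\tau_{H_1}>n)>\mu(\tau_{H_2}>n)$ holds for every $n>n_0$ and for no $n<n_0$, where
\[
n_0=\pi_1+\frac{1-c_2}{c_2-c_1}(\pi_1-\pi_2)^+ .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\Phi(t)=c_2e^{-c_2t}-c_1e^{-c_1t}$ has a single zero $t_*=\log(c_2/c_1)/(c_2-c_1)$, and $\Phi'(t_*)<0$. Fix a small $t_0>0$ with $t_0<t_*<1/t_0$ and $c_2e^{-c_2t_0}>c_1$. Recall that $\gamma_i\sim c_i\eta$.

\emph{Intermediate times.} Let $t_0\le\eta n\le1/t_0$. The term $r_n$ in \eqref{DJ} is the same for both holes. So Proposition \ref{scalar}(2) gives, uniformly,
\[
d_{n+1}=\eta\big(\Phi(\eta n)+o(1)\big),\qquad d_{n+1}-d_n=\eta^2\big(\Phi'(\eta n)+o(1)\big).
\]
Thus $d_n$ has the sign of $\Phi(\eta n)$ away from $t_*/\eta$, and is strictly decreasing near $t_*/\eta$. It changes sign exactly once in this range.

\emph{Short times.} Let $\pi_1<n\le\bar n:=\lceil t_0/\eta\rceil+1$. First hitting probabilities do not increase, so \eqref{short} gives $\mu(\tau_{H_1}=n)\le(c_1+o(1))\eta$. On the other hand, by \eqref{DJ} and Proposition \ref{scalar}(2),
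\[
\mu(\tau_{H_2}=n)\ge\mu(\tau_{H_2}=\bar n)=(c_2e^{-c_2t_0}+o(1))\eta .
\]
Hence $d_n>0$.

\emph{Long times.} Let $\eta n\ge1/t_0$ and use \eqref{hit}. If $t_0$ is small, then $\gamma_2e^{-\gamma_2n}\le\frac12\gamma_1e^{-\gamma_1n}$. The weight $(1+\gamma i)e^{-\gamma i}$ decreases in $\gamma$. So each term of the sum for $H_1$ is at least the corresponding term for $H_2$. The terms with $1\le\eta i\le2$ give a total excess of order $\eta^{-1}n^{-p-1}$. The sum for $H_2$ has additional terms, with $1/\gamma_2<n-i\le1/\gamma_1$, but they total $O(\eta^pe^{-\gamma_1n})$. Therefore
\[
d_{n+1}\le-(c'-o(1))\big(\eta e^{-\gamma_1n}+\eta^{-1}n^{-p-1}\big)<0
\]
for some $c'>0$. This proves item 1.

For fixed $n$, \eqref{short} gives $S_n/\eta\to(1-c_1)(n-\pi_1)^+-(1-c_2)(n-\pi_2)^+$, and $S_n=0$ for $n\le\min\{\pi_1,\pi_2\}$. The limit is negative for $\min\{\pi_1,\pi_2\}<n<n_0$, and it is positive at the first integer above $n_0$. By item 1, $S_n$ stays positive from that integer on.
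\end{proof}

\begin{remark}\label{twice}
For LSV maps, $c_1<c_2$ and $\pi_2<\pi_1$ can occur together. Let the orbit of $x_1$ use the right branch once per period, so that its multiplier is of order $\pi_1^{p+1}$. Let the orbit of $x_2$ use the left branch once per period, so that its multiplier is at least $2^{\pi_2-1}$. Take $\pi_1=\pi_2+1$ large. Then $d_{\pi_1}<0$ by \eqref{short}. For all small $\eta$ the first hitting curves cross exactly twice, and the survival curves cross as well.
\end{remark}

\subsection{Typical centers}

\begin{theorem}\label{thm5}
Fix an LSV map and a base $X$. There is $K$ such that the following holds for every $M\ge1$ and all sufficiently small $\eta$. Let $H_i$ be $(M,N^{(i)})$-unfolding intervals of measure $\eta$, with $N^{(2)}-N^{(1)}\ge KM$. Then $d_n\ge0$ for $n\le N^{(2)}$, and the first hitting curves cross once after $N^{(2)}$, at a time $n_*\sim1/\eta$. Consequently
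\[
\mu(\tau_{H_1}>n)\ge\mu(\tau_{H_2}>n)\qquad\text{for every }n\ge0,
\]
with strict inequality for $n>N^{(2)}$.
\end{theorem}

\begin{proof}
No point of $H_2$ returns before time $N^{(2)}$. By \eqref{kac}, $\mu(\tau_{H_2}=n)=\eta\ge\mu(\tau_{H_1}=n)$ for $n\le N^{(2)}$.

For later times we factor the difference. By Lemma \ref{Z},
\[
g_2-g_1=(1-z)g_1g_2(Z_1-Z_2),\qquad g_i=\bR\,\frac{Z_i(1)}{Z_i}\cdot\frac{\gamma_i}{1-z+\gamma_ia_i},
\]
where now $\gamma_i=1/(\bR Z_i(1))\sim\eta$ and $a_i=\bR Z_i(1)/(rZ_i)$. The $\cA_*$-norm of $Z_i(1)/Z_i-1$ is at most $\eta|\log\eta|^{O(1)}$. Hence $a_i=\bR/r+O_*(\eta^{1/2})$, and
\[
U:=(Z_1-Z_2)\frac{Z_1(1)Z_2(1)}{Z_1Z_2}=\frac1r\sum_{j=N^{(1)}}^{N^{(2)}-1}z^j+z^{N^{(1)}}O_*(M)+z^{N^{(2)}}O_*(M)+O_*(\eta^{1/2}).
\]
In particular $\bR U(1)=(N^{(2)}-N^{(1)})(1+O(1/K))>0$, and so $\gamma:=\gamma_1<\gamma_2$. Let $V=U/U(1)$, and let $J$ be as in Proposition \ref{scalar}, with two factors. Then $g_2-g_1=\bR^2U(1)\nabla J$. Thus $d_{n+1}$ has the sign of $\nabla J_n$. We choose $K$ large, then $t_0$ small, then $\eta$ small.

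\emph{Short times.} The partial sums of the coefficients of $1/r$ converge to $1/\bR$. Hence the sums $\sum_{k\le n}V_k$ are $O(1)$, and for large $K$ they are at least $1/2$ when $n\ge N^{(2)}$. Write
\[
\nabla J=\gamma_1\gamma_2\,\frac V{1-z}\prod_i\Big(1+\frac{\gamma_ia_i}{1-z}\Big)^{-1}.
\]
The coefficients of $\gamma_ia_i/(1-z)$ are at most $C\gamma$ in modulus. So each factor of the product, minus $1$, is majorized by $C\gamma/(1-C\gamma-z)$, whose coefficients are $O(\gamma)$ up to index $1/\gamma$. It follows that
\[
\nabla J_n\ge\gamma_1\gamma_2\big(\tfrac12-O(\gamma n)\big)>0\qquad\text{for }N^{(2)}\le n\le t_0/\gamma .
\]

\emph{Intermediate times.} For $t=\gamma n\in[t_0,1/t_0]$, Proposition \ref{scalar}(2) gives
\[
\nabla J_n=\gamma^2\big((1-t)e^{-t}+o(1)\big),\qquad \nabla^2J_n=\gamma^3\big((t-2)e^{-t}+o(1)\big).
\]
So there is exactly one sign change, at $t=1+o(1)$.

\emph{Long times.} Let $\gamma n\ge1/t_0$ and use Proposition \ref{scalar}(1) with $j=1$. We have $\nabla E=\gamma_2(\omega_1-\omega_1\omega_2)$ and
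\[
(\omega_1\omega_2)_n=(\omega_1)_n\sum_{k\le n}(\omega_2)_k(1+\gamma)^k\ge2(\omega_1)_n\qquad\text{for }\gamma n\ge3 .
\]
Hence $\nabla E_n\le-\frac12\gamma^2e^{-\gamma n}$. For $k>1/\gamma$ we have $N^{(2)}/k=o(1)$, so Lemma \ref{inv} gives
\[
\nabla V_k=\frac{c_*}\bR\big(1+O(1/K)+o(1)\big)k^{-p-1},\qquad \frac{\nabla r_k}\bR=-\frac{c_*}\bR(1+o(1))k^{-p-1}.
\]
The second expression occurs twice in the sum in Proposition \ref{scalar}(1). By \eqref{avg}, that sum equals
\[
\frac{c_*}\bR\big(1-2+O(1/K)+O(t_0)+o(1)\big)n^{-p-1}.
\]
The remainder is $o(\gamma^2e^{-\gamma n}+n^{-p-1})$. Therefore $\nabla J_n<0$.
\end{proof}

\begin{corollary}[Two holes placed at random]\label{cor}
Let $f$ be an LSV map and $\varepsilon>0$. Choose $x_1,x_2$ independently and uniformly in $(0,1)$, label them so that $N_\eta(x_1)\le N_\eta(x_2)$, and put $H_i=H_\eta(x_i)$. With probability tending to one as $\eta\to0$,
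\begin{enumerate}
\item $\mu(\tau_{H_1}>n)\ge\mu(\tau_{H_2}>n)$ for every $n\ge0$, strictly for $n>\log^2\eta$;
\item $d_n$ changes sign exactly once, at a time $n_*$ with $|\eta n_*-1|<\varepsilon$.
\end{enumerate}
Thus the hole with the smaller finite time Lyapunov exponent tends to be visited earlier.
\end{corollary}

\begin{proof}
Fix $\varepsilon'>0$ and take $X$ and $M$ from Lemma \ref{typ}. With probability at least $1-2\varepsilon'$, both intervals unfold as described there. By the last assertion of that lemma, $N_\eta(x_2)-N_\eta(x_1)\ge(K+2)M$ with probability tending to one. Apply Theorem \ref{thm5} and let $\varepsilon'\to0$.
\end{proof}

\section{Appendix}

This section uses only Lemma \ref{alg} and the invertibility of $r$ in $\cA_*$. Let $s=\frac12\min\{1,p-1\}$. The index $i$ ranges either over $\{1\}$ (one factor) or over $\{1,2\}$ (two factors).

\begin{proposition}\label{scalar}
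Fix $K_0\ge1$. Let $\gamma=\gamma_1\le\gamma_i\le2\gamma$ with $\gamma>0$ small, and put $L=\log(1/\gamma)$. Let $V,a_i\in\cA_*$ be scalar series with
\[
V(1)=a_i(1)=1,\qquad \|V\|_*\le L^{K_0},\qquad \|a_i-\bR/r\|_*\le\delta\le1 .
\]
Put $\omega_i=\gamma_i/(1-z+\gamma_i)$, $E=\prod_i\omega_i$ and $J=V\prod_i\gamma_i/(1-z+\gamma_ia_i)$.
\begin{enumerate}
\item For $j\in\{0,1\}$ and $n\ge1/\gamma$,
\begin{align*}
\nabla^jJ_n=\nabla^jE_n&+\sum_{1/\gamma<k\le n}\Big[E_{n-k}\nabla^jV_k+\sum_i(E\omega_i)_{n-k}\frac{\nabla^jr_k}\bR\Big]\\
&+O\big(\gamma^{1+j+s/2}e^{-\gamma n}+(\delta+\gamma^{s/2})n^{-p-j}\big).
\end{align*}
\item Fix $t_0\in(0,1)$. For $j\in\{0,1,2\}$ and $t_0\le\gamma n\le1/t_0$, we have $\nabla^jJ_n=\nabla^jE_n+O_{t_0}(\gamma^{1+j+s/2})$.
\item For $n\le1/\gamma$, we have $|J_n-E_n|\le L^{O(1)}\gamma(1+n)^{-s}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n_1=\lfloor1/\gamma\rfloor$, and let $\Omega$ denote any product of one, two or three of the series $\omega_i$. Its coefficients form a probability distribution, with $\Omega_n\precsim\gamma(1+\gamma n)^2(1+\gamma)^{-n}$. For $n_1<k\le n$ we have $n/k\le1+\gamma(n-k)$. The mean value theorem therefore gives, for fixed $u>0$ and $n\ge1/\gamma$,
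\begin{equation}\label{avg}
\sum_{n_1<k\le n}\Omega_{n-k}k^{-u}=\Big(1+O\Big(\frac1{\gamma n}\Big)\Big)n^{-u}.
\end{equation}
Also, for fixed $u>0$,
\begin{equation}\label{exp}
\begin{aligned}
(1+\gamma)^{-n}&=(1+O(\gamma L))e^{-\gamma n}&&\text{if }\gamma n\le8uL,\\
e^{-\gamma n}\le(1+\gamma)^{-n}&\precsim\gamma^un^{-u}&&\text{if }\gamma n>8uL.
\end{aligned}
\end{equation}

\emph{Step 1: a weight.} With $t=\gamma(n+1)$ put
\[
w_n=\gamma(1+t^{-s})e^{-t}+\gamma^{p-s}(1+t)^{-p}.
\]
Since $s\le1/2$, the convolution of the first summand with itself is $O(\gamma(1+t)e^{-t})$. This is $O(Lw_n)$, because the second summand dominates it once $t$ exceeds a large multiple of $L$. The other convolutions of two summands are bounded by a multiple of the second summand. Hence $w*w\precsim Lw$.

Write $A\prec c$ if $|A_n|+|(\partial A)_n|\le cL^{O(1)}w_n$ for all $n$. By the Leibniz rule, $A\prec c$ and $A'\prec c'$ imply $AA'\prec cc'$. Since $\partial\omega_i=\omega_i-\omega_i^2$, \eqref{exp} shows that $\omega_i\prec1$. By \eqref{der}, $A\prec c$ implies
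\begin{equation}\label{read}
|\nabla^jA_n|\le cL^{O(1)}\big(\gamma^{1+j}e^{-\gamma n}+\gamma^{-s}n^{-p-j}\big)\qquad\text{for } j\in\{0,1\},\ \gamma n\ge t_0 .
\end{equation}

\emph{Step 2: centered series.} Call $\chi$ \emph{centered} if $\chi(1)=0$ and $\|\chi\|_*\le L^{O(1)}$. We claim that then $\omega_i\chi\prec\gamma^s$.

Suppose first only that $\chi(1)=0$ and $\|\chi\|_{(p)}\le1$. Then $\tilde\chi_n=O((1+n)^{-s})$ and $\omega_i\chi=-\gamma_i(1-\omega_i)\tilde\chi$. Hence $(\omega_i\chi)_n=O(\gamma(1+n)^{-s})$ for $n\le n_1$. For $n>n_1$, by \eqref{avg},
\[
(\omega_i\chi)_n=(1+\gamma_i)^{n_1-n}(\omega_i\chi)_{n_1}+\sum_{n_1<k\le n}(\omega_i)_{n-k}\chi_k=O\big(\gamma^{1+s}(1+\gamma)^{-n}+n^{-p}\big).
\]
So $(\omega_i\chi)_n=O(\gamma^sw_n)$ for all $n$. For a centered $\chi$, Lemma \ref{alg}(3) lets us apply this estimate to both $\chi$ and $\partial\chi$. The identity $\partial(\omega_i\chi)=(1-\omega_i)\omega_i\chi+\omega_i\partial\chi$ proves the claim.

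\emph{Step 3: items 2 and 3.} The series $\chi_0=V-1$ and $\chi_i=1-a_i$ are centered, and
\[
J=E(1+\chi_0)\prod_i(1+\xi_i),\qquad \xi_i=\sum_{k\ge1}(\omega_i\chi_i)^k .
\]
Since $\gamma^sL^{O(1)}\to0$, Steps 1 and 2 give $\xi_i\prec\gamma^s$ and $\xi_i-\omega_i\chi_i\prec\gamma^{2s}$. Therefore
\begin{equation}\label{lin}
J-E\prec\gamma^s,\qquad J-E-E\chi_0-\sum_iE\omega_i\chi_i\prec\gamma^{2s}.
\end{equation}
The first relation gives item 3. By \eqref{read} and $p\ge1+2s$, it also gives item 2 for $j\le1$.

For $j=2$ put $A=(J-E)/\omega_1$. Since $\nabla\omega_1=\gamma(1-\omega_1)$, we have $\nabla(J-E)=\gamma(A-(J-E))$. With two factors, $A\prec\gamma^s$. With one factor, $A-\chi_0=\omega_1(V\chi_1)(1+\xi_1)\prec\gamma^s$, and $|(\nabla\chi_0)_n|\le L^{O(1)}\gamma^{p+1}$ in the range of item 2. In both cases \eqref{read} completes the proof of item 2.

\emph{Step 4: item 1.} For $n\le3/\gamma$ the sum in item 1 is at most $L^{O(1)}\gamma^{p+j}$, so the claim follows from item 2. Assume $n>3/\gamma$.

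Let $\rho=r/\bR-1$. Then $\chi_i=\rho-\rho(1-\bR/r)+(\bR/r-a_i)$. The series $E\omega_i$ has at least two factors $\omega_1,\omega_2$, counted with multiplicity, so Step 2 gives $E\omega_i\rho(1-\bR/r)\prec\gamma^{2s}$. We may thus replace $\chi_i$ by $\rho+(\bR/r-a_i)$ in \eqref{lin}. By \eqref{read}, terms that are $\prec\gamma^{2s}$ fit into the remainder of item 1.

It remains to evaluate $\nabla^j(\Omega\chi)_n=\sum_{k\le n}\Omega_{n-k}\nabla^j\chi_k$ for a centered $\chi$. Summation by parts and $\chi(1)=0$ give
\[
\sum_{k\le n_1}\Omega_{n-k}\nabla^j\chi_k=\sum_{k\le n_1}\big(\nabla^j\Omega_{n-k}-\nabla^j\Omega_n\big)\chi_k-\nabla^j\Omega_n\sum_{k>n_1}\chi_k+j\,\Omega_{n-n_1-1}\chi_{n_1},
\]
where $\chi_k$ now denotes the $k$th coefficient of $\chi$. From $\nabla\omega_i=\gamma_i(1-\omega_i)$ we get $\nabla^u\Omega_{n'}=O(\gamma^{1+u}(\gamma n)^2(1+\gamma)^{-n})$ for $u\le2$ and $n-n_1-1\le n'\le n$. Moreover $\gamma\sum_{1\le k\le n_1}k^{1-p}+\sum_{k>n_1}k^{-p}\precsim\gamma^s$. So the displayed expression is at most $L^{O(1)}\gamma^{1+j+s}(\gamma n)^2(1+\gamma)^{-n}$ in modulus. By \eqref{exp}, it fits into the remainder.

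The terms with $k>n_1$ for $\chi=V-1$ and $\chi=\rho$ form the sum in item 1. For $\chi=\bR/r-a_i$ they total $O(\delta n^{-p-j})$, by \eqref{avg}.
\end{proof}

\end{document}
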